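\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Mod}{\mathrm M}
\newcommand{\Cusp}{\mathrm S}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\matr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newcommand{\mainTheorem}{Let $N>1$ be squarefree and let $k\geq3$, with $k$ even unless $N=3\bmod 4$. Then the theta series of the $N$-modular lattices of rank $2k$ span $\Mod_k^+(N)$. Moreover, let $G$ be any genus of positive-definite even lattices of rank $2k$, level $N$ and determinant $N^k$. Then $G$ contains $N$-modular lattices, and the differences of their theta series span $\Cusp_k^+(N)$.}

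\newcommand{\strongTheorem}{Let $N$ be squarefree. There is a positive integer $k_0$ such that, for every positive multiple $k$ of $k_0$, the space $\Mod_k(\Gamma_0^*(N))$ is spanned by theta series of strongly $N$-modular lattices.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf The basis problem for modular lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\begin{center}
\begin{minipage}{.8\textwidth}
\noindent{\small An even lattice is $N$-modular if it is isometric to its dual stretched by $\sqrt N$. Its theta series is then an eigenform of the Fricke involution. We prove that for every squarefree $N>1$ these theta series span the whole eigenspace in every admissible rank from $6$ on. The corresponding statement for strongly modular lattices holds in sufficiently divisible ranks. For Siegel modular forms of degree $2$ it is false.}
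\end{minipage}
\end{center}

\vspace*{1cm}
\begin{tabular}{rl}
1 & Introduction\\
2 & Modular lattices and the Weil representation\\
3 & Hermitian lattices\\
4 & A Rankin--Selberg integral\\
5 & The span of the theta series\\
6 & Strongly modular lattices\\
7 & Applications and limitations
\end{tabular}
\vspace*{8mm}

\section{Introduction}

Let $L$ be a positive-definite even lattice of rank $2k$ with dual lattice $L'$. Following Quebbemann \cite{Q1}, we call $L$ \textit{$N$-modular} if $\sqrt N L'$ is isometric to $L$. Examples are $A_2$, $D_4$, the Coxeter--Todd lattice and the Barnes--Wall lattice of rank $16$. Throughout, $N$ is squarefree. The theta series $\theta_L(\tau)=\sum_{x\in L}e^{\pi i(x,x)\tau}$ of an $N$-modular lattice lies in
\[
\Mod_k^+(N)=\left\{f\in\Mod_k(\Gamma_0(N),\chi)\ \middle|\ f|_k\matr{0}{-1}{N}{0}=i^{-k}f\right\},
\]
where $\chi$ is trivial for even $k$ and $\chi=\left(\frac{-N}{\cdot}\right)$ for odd $k$. We write $\Cusp_k^+(N)$ for the subspace of cusp forms. This fact underlies the bounds for the minimum of a modular lattice and the notion of extremality (see \cite{Q1}, \cite{Q2}, \cite{RS}). The basis problem for modular lattices asks whether these theta series span $\Mod_k^+(N)$. Equivalently, it asks whether modularity and the Fricke symmetry account for all linear relations satisfied by the representation numbers of $N$-modular lattices.

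For the primes $N$ with $(N+1)\mid 24$, Quebbemann \cite{Q1} described the relevant ring of modular forms by two explicit generators, and the question can be decided by exhibiting lattices. Composite levels whose divisor sum divides $24$ are treated in \cite{Q2}, and the Siegel theta series of the associated genera in \cite{NT}. For general levels there are many results on the span of the theta series of a whole genus, or of several genera. They are due to Eichler \cite{E}, Waldspurger \cite{Wa}, B\"ocherer, Katsurada and Schulze-Pillot \cite{BKS}, and B\"ocherer and Nebe \cite{BN}, among others. These results do not apply here, because being modular is not a property of the genus. The modular lattices are only the fixed points of the involution $L\mapsto\sqrt NL'$ on the set of classes. To our knowledge the problem has remained open outside small levels, even for prime $N$.

Our main result, Theorem \ref{thm:main}, solves it with a bound on the rank that does not depend on the level:

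\medskip
{\em \mainTheorem}
\medskip

The parity condition is necessary for $N$-modular lattices of rank $2k$ to exist. The theorem is false for $k=1$, and we do not decide the case $k=2$.

For composite $N$ one can ask more of a lattice, namely that it be isometric to all of its rescaled partial duals. Such lattices are called \textit{strongly $N$-modular} \cite{Q2}. Let $\Gamma_0^*(N)$ be the extension of $\Gamma_0(N)$ by all Atkin--Lehner involutions. Here we obtain a less precise result, Theorem \ref{thm:strong}, in which the constant depends on $N$ and is not made explicit:

\medskip
{\em \strongTheorem}
\medskip

We outline the proof of Theorem \ref{thm:main}. Let $K=\Q(\sqrt{-N})$. A Hermitian lattice over the integers of $K$ with $\sqrt{-N}L'=L$ is $N$-modular. This is a familiar source of modular lattices (cf.\ \cite{Ba}). The condition is local, so it holds on a whole Hermitian genus, and the Siegel--Weil formula for unitary groups becomes available. Suppose that a cusp form $f$ is orthogonal to all theta series of such a genus. We fix a $K$-line and average over its orthogonal complement. The average of the theta series is the product of a binary theta series and an Eisenstein series, so its Petersson product with $f$ can be unfolded. Varying the line, we find for every character $\psi$ of the class group of $K$ that
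\[
\sum_{\fb}\psi(\fb)\,g_\psi[t\Nm\fb]\,(\Nm\fb)^{1-k}=0\qquad\text{for all }t\geq1 .
\]
Here $\fb$ runs through the integral ideals, $g_\psi$ is a linear combination of the Atkin--Lehner translates of $f$, and $g_\psi[n]$ is its $n$-th Fourier coefficient. For $k\geq4$, M\"obius inversion gives $g_\psi=0$. For $k=3$ we use instead the non-vanishing of Rankin--Selberg $L$-functions at the edge of the critical strip. Finally we sum over $\psi$. Only the translates belonging to the principal divisors of $(\sqrt{-N})$ survive, and these are $f$ and its Fricke transform. Hence $f=0$ if $f\in\Cusp_k^+(N)$.

Combining Siegel's formula with an unfolding argument is the established approach to the basis problem for full genera (see \cite{Boe}, \cite{BKS}). As in M\"uller's derivation of Waldspurger's theorem \cite{Mu}, we handle the level by lifting $f$ to the Weil representation. Rankin--Selberg integrals of the shape used here appear in \cite{BY}.

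Section \ref{sec:weil} fixes the notation and computes the lift of $f$. Section \ref{sec:herm} constructs the Hermitian lattices that we need, and Section \ref{sec:RS} contains the unfolding. The two theorems are proved in Sections \ref{sec:span} and \ref{sec:strong}. In the last section we draw a consequence for theorems of Gleason type and give counterexamples in degree $2$ and in rank $2$.

\section{Modular lattices and the Weil representation}\label{sec:weil}

This section collects standard material. References are \cite[Chapter 15]{CS}, \cite{Ni}, \cite{S1} and \cite{S2}.

\subsection*{The Weil representation}

All lattices are positive-definite, even and of even rank. We put $\q(x)=(x,x)/2$, $e(z)=e^{2\pi iz}$, $\Gamma=\mathrm{SL}_2(\Z)$, $S=\matr{0}{-1}{1}{0}$, $T=\matr{1}{1}{0}{1}$ and $\Gamma_\infty=\pm\langle T\rangle$. For a real matrix $M=\matr abcd$ of positive determinant let
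\[
(f|_kM)(\tau)=\det(M)^{k/2}(c\tau+d)^{-k}f(M\tau).
\]
The coefficient of $e(n\tau)$ in a modular form $f$ is denoted by $f[n]$.

Let $\D$ be a discriminant form of even signature. The Weil representation of $\Gamma$ on the group algebra $\C[\D]$ is given by
\[
\rho_\D(T)e^\gamma=e(\q(\gamma))e^\gamma,\qquad
\rho_\D(S)e^\gamma=\frac{e(-\sign(\D)/8)}{\sqrt{|\D|}}\sum_{\beta\in\D}e(-(\gamma,\beta))e^\beta .
\]
It is unitary for the scalar product $\langle\cdot,\cdot\rangle$ that makes the $e^\gamma$ orthonormal. It is trivial on the principal congruence subgroup whose level is that of $\D$, and it takes orthogonal sums to tensor products. If $L$ has rank $2k$ and $\D=L'/L$, then $\sign(\D)=2k\bmod 8$, and
\[
\Theta_L(\tau)=\sum_{x\in L'}e(\q(x)\tau)\,e^{x+L}
\]
satisfies $\Theta_L|_kM=\rho_\D(M)\Theta_L$ for $M\in\Gamma$. Its $0$-component is $\theta_L$.

Now suppose that the level of $L$ divides the squarefree number $N$. For $m\mid N$ let $\D_m=\{\gamma\in\D\mid m\gamma=0\}$. Then $\D=\D_m\oplus\D_{N/m}$, and $\D_m$ has even signature and level dividing $m$. We set
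\[
\xi_m=\xi_m(L)=e(\sign(\D_m)/8).
\]
These numbers depend only on the genus of $L$. They are multiplicative in orthogonal sums, and $\xi_1=1$, $\xi_N=i^k$.

Choose $A_m\in\Gamma$ with $A_m=S\bmod m$ and $A_m=I\bmod N/m$, taking $A_1=I$ and, if $N>1$, $A_N=S$. The matrices $A_mT^j$ with $m\mid N$ and $j\bmod m$ represent $\Gamma_0(N)\backslash\Gamma$, and the points $A_m\infty$ represent the cusps of $\Gamma_0(N)$. The matrix $A_m$ acts like $S$ on $\C[\D_m]$ and trivially on $\C[\D_{N/m}]$, so
\begin{equation}\label{eq:Am}
\rho_\D(A_m)^{-1}e^0=\frac{\xi_m}{\sqrt{|\D_m|}}\sum_{\gamma\in\D_m}e^\gamma .
\end{equation}
The matrices $W_m=A_m\matr m001$ are Atkin--Lehner matrices, with $W_N=\matr0{-1}N0$. They preserve $\Mod_k(\Gamma_0(N),\chi)$ and $\Cusp_k(\Gamma_0(N),\chi)$ because $\chi$ is real. From (\ref{eq:Am}) we get the Atkin--Lehner identity of \cite{Q2},
\begin{equation}\label{eq:AL}
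\theta_L|_kW_m=\overline{\xi_m}\,\frac{m^{k/2}}{\sqrt{|\D_m|}}\,\theta_{L^{(m)}},\qquad\text{where } L^{(m)}=\sqrt m\,(L'\cap m^{-1}L).
\end{equation}
The lattice $L^{(m)}$ is again even of level dividing $N$.

\begin{defi}
A lattice $L$ of level dividing $N$ is $N$-modular if $L^{(N)}\cong L$. It is strongly $N$-modular if $L^{(m)}\cong L$ for all $m\mid N$.
\end{defi}

\subsection*{The genera of modular lattices}

From here until the end of Section \ref{sec:span} we assume that $N>1$, and $r$ denotes the number of prime factors of $N$. An $N$-modular lattice of rank $2k$ has level $N$ and determinant $N^k$. Hence $|\D_m|=m^k$, and (\ref{eq:AL}) shows that $\theta_L\in\Mod_k^+(N)$.

\begin{lem}\label{lem:genera}
There are at most $2^{r-1}$ genera of lattices of rank $2k$, level $N$ and determinant $N^k$. If $k$ is odd, there are none unless $N=3\bmod4$.
\end{lem}
\begin{proof}
A genus of given rank is determined by its discriminant form \cite{Ni}. For $p\mid N$ the form $\D_p$ has level $p$ and order $p^k$. Thus it is $p^{\pm k}$ for odd $p$, and $2_{I\!I}^{\pm k}$ with $k$ even for $p=2$. Changing the sign changes the signature by $4$. Since the total signature is prescribed, at most half of the $2^r$ choices occur. If $k$ is odd, then $N$ must be odd. An even lattice of rank $2k$ and odd determinant $d$ satisfies $(-1)^kd=1\bmod 4$, and this gives $N=3\bmod 4$.
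\end{proof}

\subsection*{Lifting cusp forms}

Let $L$ have rank $2k$, level $N$ and determinant $N^k$, and let $\D=L'/L$. The group $\Gamma_0(N)$ acts on $e^0$ through $\chi$. So for $f\in\Cusp_k(\Gamma_0(N),\chi)$ the sum
\[
F=\sum_{M\in\Gamma_0(N)\backslash\Gamma}(f|_kM)\,\rho_\D(M)^{-1}e^0
=\sum_{\gamma\in\D}\ \sum_{\substack{n\in\q(\gamma)+\Z\\ n>0}}c(\gamma,n)e(n\tau)e^\gamma
\]
is a cusp form for $\rho_\D$ (cf.\ \cite{S1}). Petersson products are taken over $\Gamma\backslash\HH$ for vector valued forms and over $\Gamma_0(N)\backslash\HH$ for scalar valued forms, without normalizing factors. If $\Theta$ is any modular form of weight $k$ for $\rho_\D$ with $0$-component $\theta$, then $\langle\Theta,\rho_\D(M)^{-1}e^0\rangle=\theta|_kM$. Therefore
\begin{equation}\label{eq:adjoint}
(F,\Theta)=(f,\theta).
\end{equation}
We define
\begin{equation}\label{eq:fm}
f_m=\xi_m\,f|_kW_m\in\Cusp_k(\Gamma_0(N),\chi).
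\end{equation}
Then $f_1=f$, and $f_N=f$ holds exactly when $f\in\Cusp_k^+(N)$.

\begin{lem}\label{lem:coeff}
For $\gamma\in\D$ and $n\in\q(\gamma)+\Z$ we have
\[
c(\gamma,n)=\sum_{\substack{m\mid N\\ m\gamma=0}}m^{1-k}f_m[mn].
\]
\end{lem}
\begin{proof}
We have $\xi_m(f|_kA_m)(\tau)=m^{-k/2}f_m(\tau/m)$. With the representatives $A_mT^j$ and (\ref{eq:Am}) this gives
\[
F(\tau)=\sum_{m\mid N}m^{-k}\sum_{\gamma\in\D_m}\ \sum_{j\bmod m}f_m\Big(\frac{\tau+j}{m}\Big)e(-j\q(\gamma))\,e^\gamma .
\]
The sum over $j$ multiplies the terms with exponent in $\q(\gamma)+\Z$ by $m$ and removes the others.
\end{proof}

\section{Hermitian lattices}\label{sec:herm}

In this section we show that each genus of Lemma \ref{lem:genera} contains a full Hermitian genus of modular lattices, and that the latter has enough primitive sublattices of rank one.

Let $\sigma=\sqrt{-N}$ and let $\OO$ be the ring of integers of $K=\Q(\sigma)$. Every prime dividing $N$ ramifies in $K$. For $d\mid N$ let $\fp_d$ be the ideal with $\fp_d^2=(d)$, so that $\fp_N=(\sigma)$.

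\begin{lem}\label{lem:principal}
The ideal $\fp_d$ is principal only for $d=1$ and $d=N$.
\end{lem}
\begin{proof}
Suppose that $1<d<N$ and that $(a+b\sigma)/2\in\OO$ has norm $d$, where $a,b\in\Z$. Then $a^2+Nb^2=4d$. We have $b\neq0$ because $d$ is not a square, and $|b|<2$ because $d<N$. So $b=\pm1$, which requires $N=3\bmod4$. Now $N/d$ is odd and $1<N/d\leq 4$. Hence $N=3d$ and $a^2=d$, a contradiction.
\end{proof}

Let $(V,\mathrm h)$ be a positive-definite Hermitian space of dimension $k$ over $K$. We regard it as a quadratic space of dimension $2k$ over $\Q$ with $\q(x)=\mathrm h(x,x)$. Duals always refer to this quadratic form. The dual of an $\OO$-lattice is again an $\OO$-lattice.

\begin{defi}
An $\OO$-lattice $L\subset V$ of full rank is $\sigma$-modular if $\q(L)\subset\Z$ and $\sigma L'=L$.
\end{defi}

Since $\q(\sigma x)=N\q(x)$, a $\sigma$-modular lattice is $N$-modular. Let $\A_f$ be the ring of finite adeles of $\Q$ and $\hat L=L\otimes\hat\Z$. For $h\in\U(V)(\A_f)$ we write $hL=V\cap h\hat L$. The lattices $hL$ form the \textit{Hermitian genus} of $L$. They all lie in the genus of $L$, and they are all $\sigma$-modular if $L$ is.

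\begin{prp}\label{prp:existence}
Let $k\geq2$, with $k$ even unless $N=3\bmod 4$. There are $2^{r-1}$ $\sigma$-modular lattices of rank $2k$ over $\Z$ for which the vectors $(\xi_m)_{m\mid N}$ are linearly independent. In particular, every genus of rank $2k$, level $N$ and determinant $N^k$ contains a $\sigma$-modular lattice.
\end{prp}
\begin{proof}
Let $\Delta\mid N$ have an odd number of prime factors and let $B$ be the definite quaternion algebra of discriminant $\Delta$. No prime dividing $\Delta$ splits in $K$, so we may embed $K$ in $B$. With the reduced norm, $B$ is a Hermitian space of dimension $2$ for left multiplication by $K$. We define an order $R_\Delta\supset\OO$ by its completions $R_p$.
\begin{itemize}
\item For $p\nmid N$ we take the completions of a fixed maximal order containing $\OO$.
\item For $p\mid\Delta$ we take the maximal order of $B_p$.
\item For $p\mid N/\Delta$ we identify $B_p$ with $\operatorname{End}_{\Q_p}(K_p)$, with $K_p$ acting by multiplication, and take the Eichler order $\operatorname{End}(\OO_p)\cap\operatorname{End}(\sigma\OO_p)$.
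\end{itemize}
In the first case $R_p$ is self-dual. In the other two cases the radical of $R_p$ is $\sigma R_p$, and the dual of $R_p$ is its inverse $\sigma^{-1}R_p$ (see \cite[Chapters 13, 23]{V}). Hence $R_\Delta$ is $\sigma$-modular. For $p\mid N$ the $p$-part of its discriminant form is a rescaling of the reduced norm on $R_p/\sigma R_p$. This is the norm form of $\F_{p^2}$, of signature $4$, if $p\mid\Delta$. Otherwise it is a hyperbolic plane, of signature $0$. Thus $\xi_m(R_\Delta)=\mu(\gcd(m,\Delta))$, where $\mu$ is the M\"obius function.

If $N=3\bmod 4$, then $\OO$ with the norm form is $\sigma$-modular as well. Taking orthogonal sums, we obtain a $\sigma$-modular lattice $L_0$ of rank $2k-4$, possibly zero. The $2^{r-1}$ lattices $R_\Delta\oplus L_0$ have
\[
\xi_m(R_\Delta\oplus L_0)=\mu(\gcd(m,\Delta))\,\xi_m(L_0).
\]
The functions $m\mapsto\mu(\gcd(m,\Delta))$ are distinct characters of the group $(\Z/2\Z)^r$ of divisors of $N$, so these vectors are linearly independent. In particular the lattices lie in different genera, and the last assertion follows from Lemma \ref{lem:genera}.
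\end{proof}

\begin{prp}\label{prp:lines}
Let $L\subset V$ be $\sigma$-modular and $k\geq3$. Let $t$ be a positive integer and $\fa$ a fractional ideal of $K$. Then there are a lattice $\Lambda$ in the Hermitian genus of $L$ and a vector $x\in V$ such that
\[
\Lambda'\cap Kx=\fa x\qquad\text{and}\qquad N\q(x)\Nm\fa=t .
\]
\end{prp}
\begin{proof}
Call $y\in L_p$ primitive if $L_p\cap K_py=\OO_py$ and this module is free of rank one, that is, if $y\notin\fp L_p$ for all $\fp\mid p$. We first show that every $c\in\Z_p$ is the value of $\q$ at a primitive vector. By Hensel's lemma it suffices to find a primitive $y$ with $\q(y)=c\bmod p$ and $(y,L_p)=\Z_p$.

If $p\nmid N$, then $L_p/pL_p$ is a non-degenerate quadratic space of dimension $2k$ over $\F_p$. It contains more than $p^{2k-1}-p^k\geq3p^k$ solutions of $\q(y)=c$, and at most $2p^k$ of its vectors are imprimitive. If $p\mid N$, then $\sigma L_p=pL_p'$ is the radical of the bilinear form modulo $p$, and $\q(\sigma L_p)\subset p\Z_p$. So $L_p/\sigma L_p$ is a non-degenerate quadratic space of dimension $k\geq3$. It contains a hyperbolic plane and therefore takes every value at a non-zero vector. In both cases we obtain the required $y$.

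As $\dim_\Q V\geq4$, there is a $y\in V$ with $\q(y)=t/\Nm\fa$. Write $\fa_p=\alpha_p\OO_p$, with $\alpha_p=1$ for almost all $p$. Then $\q(\alpha_py)$ is a non-zero element of $\Z_p$, and $\alpha_py$ is a primitive vector of $L_p$ for almost all $p$. For these primes let $h_p=1$. For the others choose a primitive $y_p\in L_p$ with $\q(y_p)=\q(\alpha_py)$, and by Witt's theorem an $h_p\in\U(V)(\Q_p)$ with $h_py_p=\alpha_py$. Then $\Lambda=hL$ satisfies $\Lambda\cap Ky=\fa y$, and $x=\sigma^{-1}y$ has the stated properties.
\end{proof}

\section{A Rankin--Selberg integral}\label{sec:RS}

We now compute the average of $(f,\theta_{hL})$ when $h$ runs through the stabilizer of a vector.

\subsection*{The Siegel--Weil formula}

Let $W$ be a positive-definite Hermitian space of dimension $l$ over $K$ and let $Q\subset W$ be an even lattice. For $h\in\U(W)(\A_f)$ define
\[
\Theta_{Q,h}(\tau)=\sum_{\gamma\in Q'/Q}\ \sum_{y\in W\cap h(\gamma+\hat Q)}e(\q(y)\tau)\,e^\gamma .
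\]
This is the theta series of $hQ$, transported to $\C[Q'/Q]$ by $h$. It is a modular form of weight $l$ for $\rho_{Q'/Q}$ with $0$-component $\theta_{hQ}$. As a function of $h$ it is locally constant on the compact space
\[
[\U(W)]=\U(W)(\Q)\backslash\U(W)(\A_f),
\]
which we equip with its invariant probability measure. The Eisenstein series
\[
E_Q(\tau,s)=\sum_{M\in\Gamma_\infty\backslash\Gamma}\big(\operatorname{Im}(\tau)^s|_lM\big)\,\rho_{Q'/Q}(M)^{-1}e^0
\]
converges absolutely for $l+2\operatorname{Re}(s)>2$. It continues meromorphically in $s$, with moderate growth in $\tau$.

\begin{thm}[Weil \cite{We} for $l\geq3$, Ichino \cite{I} for $l=2$]\label{thm:SW}
Let $l\geq2$. Then $E_Q(\tau,s)$ is holomorphic at $s=0$ and
\[
\int_{[\U(W)]}\Theta_{Q,h}(\tau)\,\mathrm dh=E_Q(\tau,0).
\]
\end{thm}

This is the Siegel--Weil formula for the dual pair $(\U(1,1),\U(W))$ with $W$ anisotropic, applied to the product of the Gaussian and the characteristic function of $\gamma+\hat Q$. On $\mathrm{SL}_2=\mathrm{SU}(1,1)$ the Weil representation of this pair agrees with that of the quadratic space $(W,\q)$ (see \cite{Ku}), and the Eisenstein series on $\U(1,1)$ is a sum over $\mathbb P^1(\Q)=\Gamma_\infty\backslash\Gamma$. The passage from the adelic formula to the vector valued one is therefore the same as in the orthogonal case, which is written out in \cite[Section 5]{Mu}.

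\subsection*{Unfolding}

Let $L\subset V$ be $\sigma$-modular with $k\geq3$. Let $x\in V$ be non-zero and let $W$ be the orthogonal complement of $Kx$. We let $\U(W)$ act trivially on $Kx$. Define $\fa$ and $t$ by
\[
L'\cap Kx=\fa x,\qquad t=N\q(x)\Nm\fa .
\]
Then $L\cap Kx=\sigma\fa x$. Since $\q$ is integral on this lattice, $t$ is a positive integer. In what follows $\fb$ runs through non-zero integral ideals, and $\sim$ denotes equality of ideal classes.

\begin{prp}\label{prp:unfold}
Let $f\in\Cusp_k(\Gamma_0(N),\chi)$ and let $f_m$ be as in (\ref{eq:fm}). The series
\[
Z_{\fa,t}(s)=\sum_{dm=N}m^s\sum_{\fb\sim(\fa\fp_d)^{-1}}\frac{f_m[t\Nm\fb]}{(\Nm\fb)^{k-1+s}}
\]
has a meromorphic continuation that is holomorphic at $s=0$, and
\[
\int_{[\U(W)]}(f,\theta_{hL})\,\mathrm dh=|\OO^\times|\,\frac{(k-2)!}{(4\pi t)^{k-1}}\,Z_{\fa,t}(0).
\]
\end{prp}
\begin{proof}
Let $P=L\cap Kx$ and $Q=L\cap W$, so that $P\oplus Q$ has finite index in $L$. Let $F$ be the lift of $f$. Define $\tilde F$, with values in $\C[P'/P]\otimes\C[Q'/Q]$, as follows. Its component at the class of $v\in P'\oplus Q'$ is the component of $F$ at $v+L$ if $v\in L'$, and it is $0$ otherwise. This is the isotropic lift of $F$, a cusp form for $\rho_{P'/P}\otimes\rho_{Q'/Q}$ (see \cite{S2}).

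For $h\in\U(W)(\A_f)$, splitting each coset of $\hat L$ into cosets of $\hat P\oplus\hat Q$ shows that
\[
\langle F,\Theta_{L,h}\rangle=\langle\tilde F,\Theta_P\otimes\Theta_{Q,h}\rangle .
\]
Write $\tau=u+iy$ and put
\[
I(s)=\int_{\Gamma\backslash\HH}\big\langle\tilde F(\tau),\Theta_P(\tau)\otimes E_Q(\tau,\bar s)\big\rangle\,y^k\,\frac{\mathrm du\,\mathrm dy}{y^2}.
\]
Since $\tilde F$ is a cusp form, $I(s)$ is meromorphic, and it is holomorphic wherever $E_Q$ is. By (\ref{eq:adjoint}) and Theorem \ref{thm:SW} with $l=k-1$, the integral in the statement equals $I(0)$.

For large $\operatorname{Re}(s)$ we insert the definition of $E_Q$. By unitarity, the term belonging to $M$ is the function $\langle\tilde F,\Theta_P\otimes e^0\rangle y^{k+s}$ evaluated at $M\tau$. As $P'\cap L'=\fa x$, we find
\begin{align*}
I(s)&=\int_0^\infty\!\int_0^1\langle\tilde F,\Theta_P\otimes e^0\rangle\,y^{k+s-2}\,\mathrm du\,\mathrm dy\\
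&=\frac{\Gamma(k-1+s)}{(4\pi)^{k-1+s}}\sum_{0\neq\lambda\in\fa}\frac{c(\lambda x+L,\q(\lambda x))}{\q(\lambda x)^{k-1+s}} .
\end{align*}
By Lemma \ref{lem:coeff} the last sum is
\[
\sum_{m\mid N}m^s\sum_{\substack{0\neq\lambda\in\fa\\ m\lambda x\in L}}\frac{f_m[m\q(\lambda x)]}{(m\q(\lambda x))^{k-1+s}} .
\]
Let $dm=N$. Since $(\sigma/m)=\fp_d\fp_m^{-1}$, an element $\lambda\in\fa$ satisfies $m\lambda x\in L$ exactly when $\lambda\in\fa\fp_d$. In that case $\fb=\lambda(\fa\fp_d)^{-1}$ is an integral ideal and
\[
m\q(\lambda x)=md\,\q(x)\Nm\fa\,\Nm\fb=t\Nm\fb .
\]
Every integral ideal in the class of $(\fa\fp_d)^{-1}$ arises from $|\OO^\times|$ values of $\lambda$. Hence
\[
I(s)=|\OO^\times|\,\frac{\Gamma(k-1+s)}{(4\pi t)^{k-1+s}}\,Z_{\fa,t}(s),
\]
and the proposition follows.
\end{proof}

\section{The span of the theta series}\label{sec:span}

In this section we invert the relations given by Proposition \ref{prp:unfold} and prove the main theorem. For a character $\psi$ of the class group of $K$, a positive integer $t$ and $g\in\Cusp_k(\Gamma_0(N),\chi)$ let
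\[
Z_t(g,\psi,s)=\sum_{\fb}\frac{\psi(\fb)\,g[t\Nm\fb]}{(\Nm\fb)^{k-1+s}} .
\]

\begin{lem}\label{lem:invert}
Let $k\geq 3$. Let $\mathcal T$ be the set of all positive integers if $k\geq4$, and the set of squarefree positive integers coprime to $N$ if $k=3$. For $t\in\mathcal T$ the function $Z_t(g,\psi,s)$ continues holomorphically to $s=0$. If $Z_t(g,\psi,0)=0$ for all $t\in\mathcal T$, then $g=0$.
\end{lem}
\begin{proof}
Let first $k\geq4$. Deligne's bound \cite{D} gives $g[n]=O(n^{(k-1)/2+\epsilon})$. As $(k-1)/2>1$, the series converges absolutely near $s=0$, and so does the double series in
\[
\sum_{\fc}\frac{\mu(\fc)\psi(\fc)}{(\Nm\fc)^{k-1}}\,Z_{t\Nm\fc}(g,\psi,0)
=\sum_{\fb}\frac{\psi(\fb)\,g[t\Nm\fb]}{(\Nm\fb)^{k-1}}\sum_{\fc\mid\fb}\mu(\fc)=g[t].
\]
Here $\mu$ is the M\"obius function on ideals. This proves the lemma for $k\geq4$.

Now let $k=3$. Then $N=3\bmod4$ and $\chi$ is the character of $K$. It is primitive modulo $N$, so $\Cusp_3(\Gamma_0(N),\chi)$ has a basis of newforms. The numbers $b(n)=\sum_{\Nm\fb=n}\psi(\fb)$ are the coefficients of a Hecke eigenform $\theta_\psi$ of weight $1$ and character $\chi$.

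Suppose for the moment that $g$ is a newform, and let $p\nmid N$ be a prime. Write $1-g[p]X+\chi(p)p^2X^2=(1-\alpha X)(1-\beta X)$ and $B(X)=1-b(p)X+\chi(p)X^2$. From $\sum_jb(p^j)X^j=1/B(X)$ and $g[p^j]=\sum_{i=0}^j\alpha^i\beta^{j-i}$ we obtain
\[
\sum_{j\geq0}b(p^j)g[p^j]X^j=\frac{1-p^2X^2}{B(\alpha X)B(\beta X)},\qquad
\sum_{j\geq0}b(p^j)g[p^{j+1}]X^j=\frac{g[p]-\chi(p)p^2b(p)X}{B(\alpha X)B(\beta X)} .
\]
Setting $X=p^{-2-s}$, we get for $t\in\mathcal T$
\begin{align}
Z_t(g,\psi,s)&=Z_1(g,\psi,s)\prod_{p\mid t}\frac{g[p]-\chi(p)b(p)p^{-s}}{1-p^{-2-2s}},\label{eq:Zt}\\
Z_1(g,\psi,s)&=\frac{L^N(1+s,g\times\theta_\psi)}{\zeta^N(2+2s)}\prod_{p\mid N}\frac1{1-b(p)g[p]p^{-2-s}} .\notag
\end{align}
Here the Rankin--Selberg $L$-function is in the unitary normalization, and the superscript $N$ means that the Euler factors at $p\mid N$ are omitted. For $p\mid N$ we have $|b(p)|=1$ and $|g[p]|=p$ \cite[Theorem 4.6.17]{Mi}. The $L$-function has no pole at $1$, because $g$ is cuspidal and its weight differs from that of $\theta_\psi$ \cite{JS}. It does not vanish there by Shahidi's theorem \cite[Theorem 5.2]{Sh}. (If $\theta_\psi$ is an Eisenstein series, these results are applied to the two factors of type $\mathrm{GL}_2\times\mathrm{GL}_1$.) Thus $Z_t(g,\psi,s)$ is holomorphic at $0$, and $\ell(g)=Z_1(g,\psi,0)$ defines a linear form that is non-zero on every newform.

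Let now $g$ be arbitrary with $Z_t(g,\psi,0)=0$ for all $t\in\mathcal T$. By (\ref{eq:Zt}),
\[
\ell\Big(\prod_{p\mid t}(T_p-c_p)\,g\Big)=0\qquad\text{for all }t\in\mathcal T
\]
when $c_p=\chi(p)b(p)$. Expanding the product shows that the same then holds for arbitrary constants $c_p$. Fix a newform $g_0$. By strong multiplicity one we can choose, for each newform $g'\neq g_0$, a prime $p\nmid N$ with $g'[p]\neq g_0[p]$, and we can take these primes distinct. Let $t$ be their product and put $c_p=g'[p]$. The operator above then annihilates every $g'$ and multiplies $g_0$ by a non-zero number. Since $\ell(g_0)\neq0$, the coefficient of $g_0$ in $g$ is zero. Hence $g=0$.
\end{proof}

\begin{prp}\label{prp:hermitian}
Let $L\subset V$ be $\sigma$-modular and $k\geq3$. Then the forms $\theta_\Lambda-\theta_L$, with $\Lambda$ in the Hermitian genus of $L$, span $\Cusp_k^+(N)$.
\end{prp}
\begin{proof}
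By (\ref{eq:AL}) the constant term of $\theta_\Lambda|_kW_m$ is $\overline{\xi_m}$, which does not depend on $\Lambda$. So the differences lie in $\Cusp_k^+(N)$. Let $f\in\Cusp_k^+(N)$ be orthogonal to all of them. We must show that $f=0$.

The product $(f,\theta_\Lambda)$ is constant on the Hermitian genus. By (\ref{eq:adjoint}) and Theorem \ref{thm:SW} for the space $V$, its average is $(F,E_L(\cdot,0))$. This vanishes because $F$ is a cusp form. Hence $(f,\theta_\Lambda)=0$ for all $\Lambda$.

The forms $f_m$ are the same for all lattices in the genus. Propositions \ref{prp:lines} and \ref{prp:unfold} therefore give $Z_{\fa,t}(0)=0$ for every fractional ideal $\fa$ and every $t\geq1$. Let $\psi$ be a character of the class group. If $\fb\sim(\fa\fp_d)^{-1}$, then $\psi(\fa)^{-1}=\psi(\fp_d)\psi(\fb)$. Summing over representatives $\fa$ of the ideal classes, we get
\[
\sum_{\fa}\psi(\fa)^{-1}Z_{\fa,t}(s)=\sum_{dm=N}m^s\,\psi(\fp_d)\,Z_t(f_m,\psi,s).
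\]
For $t\in\mathcal T$ we may set $s=0$ and obtain
\[
Z_t(g_\psi,\psi,0)=0,\qquad\text{where } g_\psi=\sum_{dm=N}\psi(\fp_d)f_m .
\]
By Lemma \ref{lem:invert} we have $g_\psi=0$. We now average over $\psi$. Only the terms with $\fp_d$ principal remain, so Lemma \ref{lem:principal} gives $f_N+f_1=0$. But $f_N=f_1=f$, and therefore $f=0$.
\end{proof}

\begin{thm}\label{thm:main}
\mainTheorem
\end{thm}
\begin{proof}
By Proposition \ref{prp:existence} the genus $G$ contains a $\sigma$-modular lattice. The Hermitian genus of this lattice consists of $N$-modular lattices in $G$, so the second assertion follows from Proposition \ref{prp:hermitian}.

The Fricke involution permutes the $2^r$ cusps of $\Gamma_0(N)$ without fixed points. Hence $\Mod_k^+(N)/\Cusp_k^+(N)$ has dimension at most $2^{r-1}$. By (\ref{eq:AL}), the theta series of the $2^{r-1}$ lattices of Proposition \ref{prp:existence} have the linearly independent vectors $(\overline{\xi_m})_{m\mid N}$ as their constant terms at the cusps. They therefore span this quotient, and the first assertion follows.
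\end{proof}

For prime $N$ there is a single genus $G$, and modular and strongly modular lattices are the same.

\section{Strongly modular lattices}\label{sec:strong}

An imaginary quadratic field provides only one of the similarities of a strongly modular lattice. To obtain all of them we take the orthogonal sum of the partial duals of an arbitrary lattice. The theta series of this sum is a restriction of a Siegel theta series.

Let $\HH_n$ be the Siegel upper half space, and let $\Gamma_0^{(n)}(N)\subset\mathrm{Sp}_{2n}(\Z)$ be the subgroup of matrices whose lower left block is divisible by $N$. We write $\theta_L^{(n)}$ for the theta series of degree $n$ of a lattice $L$. We use the following result.

\begin{thm}[B\"ocherer, Katsurada, Schulze-Pillot \cite{BKS}]\label{thm:BKS}
Let $N$ be squarefree and let $l>2n+1$ be divisible by $4$. Every Siegel cusp form of weight $l$ for $\Gamma_0^{(n)}(N)$ is a linear combination of the series $\theta_L^{(n)}$, where $L$ has rank $2l$, square determinant and level dividing $N$.
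\end{thm}

Let $\Gamma_0^*(N)$ be generated by $\Gamma_0(N)$ and the matrices $W_m/\sqrt m$. We put $Y=\Gamma_0(N)\backslash\HH$ and $Y^*=\Gamma_0^*(N)\backslash\HH$. The compactification $X^*$ of $Y^*$ has a single cusp, with local parameter $e(\tau)$. From now on $n$ is the number of divisors of $N$.

\begin{lem}\label{lem:immersion}
The map $\tau\mapsto\diag(W_m\tau)_{m\mid N}$ induces a map
\[
\iota:Y^*\to\Gamma_0^{(n)}(N)\backslash\HH_n
\]
that is injective on points and surjective on analytic local rings.
\end{lem}
\begin{proof}
We write $\iota$ as the composition of $Y^*\to\Sym^nY$, which sends a point to its fibre in $Y$, and the map $\Sym^nY\to\Gamma_0^{(n)}(N)\backslash\HH_n$ induced by the diagonal $\HH^n\subset\HH_n$. We show that both maps have the two properties.

The first map, followed by $\Sym^nY\to\Sym^nY^*$, is the diagonal. This is injective, and a local function $\varphi$ on $Y^*$ is the pullback of $\frac1n\sum_j\varphi(z_j)$.

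For the second map recall that a principally polarized abelian variety decomposes uniquely into indecomposable factors \cite[Section 3]{CG}. So an element of $\Gamma_0^{(n)}(N)$ that takes one diagonal matrix to another permutes the elliptic factors and lies in $\Gamma_0(N)\wr S_n$. This proves injectivity. It also shows that the finite stabilizer of a point of $\HH^n$ is the same in both groups. An invariant germ on $\HH^n$ thus extends to an invariant germ on $\HH_n$: take any holomorphic extension and average it over the stabilizer.
\end{proof}

\begin{thm}\label{thm:strong}
\strongTheorem
\end{thm}
\begin{proof}
Let $R_k$ be the span of those theta series of strongly $N$-modular lattices that lie in $\Mod_k(\Gamma_0^*(N))$. Taking orthogonal sums shows that $R_kR_{k'}\subset R_{k+k'}$.

Let $L$ be as in Theorem \ref{thm:BKS}. A check at each prime gives $(L^{(m)})^{(m')}=L^{(m'')}$ with $m''=mm'/\gcd(m,m')^2$. Hence
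\[
\tilde L=\bigoplus_{m\mid N}L^{(m)}
\]
is strongly $N$-modular. For a Siegel modular form $\Phi$ of weight $l$ define $\iota^*\Phi$ as follows: restrict $\Phi$ to $\HH^n$, apply $|_lW_m$ in the variable indexed by $m$, and set all variables equal. Then
\[
\iota^*\theta_L^{(n)}=\prod_{m\mid N}\theta_L|_lW_m .
\]
This form is invariant under $\Gamma_0^*(N)$, and by (\ref{eq:AL}) it is a non-zero multiple of $\theta_{\tilde L}$. By Theorem \ref{thm:BKS} we conclude that $\iota^*\Phi\in R_{nl}$ for every cusp form $\Phi$ of weight $l$.

We choose $l>8$ sufficiently large and divisible. Then there is an ample line bundle $\mathcal L$ on $X^*$ with $H^0(X^*,\mathcal L^j)=\Mod_{jnl}(\Gamma_0^*(N))$ for all $j\geq 1$. Moreover, the cusp forms of weight $l$ embed $\Gamma_0^{(n)}(N)\backslash\HH_n$ in projective space, since they are the sections of a high power of an ample bundle on the Satake compactification that vanish on the boundary \cite{BB}.

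By Lemma \ref{lem:immersion} the forms $\iota^*\Phi$ have no common zero on $Y^*$ and separate its points and tangent vectors. They vanish at the cusp, being sums of products of cusp forms. If $L$ is unimodular of rank $2l$, then
\[
\theta_{\tilde L}(\tau)=\prod_{m\mid N}\theta_L(m\tau)=1+\theta_L[1]\,e(\tau)+\dots
\]
does not vanish at the cusp. The unimodular lattices $E_8^{l/4}$ and $D_{2l}^+$ have $60l$ and $4l(2l-1)$ roots. These numbers differ for $l>8$, so $R_{nl}$ also contains a form with a simple zero at the cusp.

Thus $R_{nl}\subset H^0(X^*,\mathcal L)$ defines a closed embedding of $X^*$ in projective space. By Serre's vanishing theorem for its ideal sheaf, the map $\Sym^jR_{nl}\to H^0(X^*,\mathcal L^j)$ is surjective for all $j$ at least some $j_0\geq 1$. We take $k_0=j_0nl$.
\end{proof}

\section{Applications and limitations}

We close with a consequence of Theorem \ref{thm:main} and two cases to which it does not extend.

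\subsection*{Theorems of Gleason type}

For the primes considered in \cite{Q1}, the theta series of $p$-modular lattices are polynomials in two modular forms, in analogy with Gleason's theorem on self-dual codes. For general $p$ we obtain the following.

\begin{cor}
Let $p$ be a prime. The graded ring generated by the theta series of $p$-modular lattices agrees with $\bigoplus_k\Mod_k^+(p)$ in all weights $k\geq3$, where $k$ is even unless $p=3\bmod4$. If this ring is contained in a ring generated by two modular forms, then
\[
p\in\{2,3,5,7,11,13,17,19,23,29,31,41,47,59,71\}.
\]
\end{cor}
\begin{proof}
The first statement is Theorem \ref{thm:main}. It implies that the quotients of elements of equal weight form the function field of $X^*$. For a ring generated by two algebraically independent forms, the corresponding field is rational. By L\"uroth's theorem $X^*$ then has genus $0$, and the primes with this property were listed by Ogg \cite{O}.
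\end{proof}

\subsection*{Siegel modular forms}

The solution of the basis problem for full genera extends to Siegel modular forms (Theorem \ref{thm:BKS}). For modular lattices it does not, however large the rank.

\begin{prp}
Let $N>1$ be squarefree and let $k>0$ be divisible by $4$. Then the series $\theta_L^{(2)}$ of the $N$-modular lattices of rank $2k$ do not span the Fricke invariant modular forms of weight $k$ for $\Gamma_0^{(2)}(N)$.
\end{prp}
\begin{proof}
Let $\delta$ be the operator that restricts a form to $\HH\times\HH$ and then applies $1-W_N$ in each variable. If $L$ is $N$-modular, then $\theta_L^{(2)}$ restricts to $\theta_L\otimes\theta_L$, so $\delta\theta_L^{(2)}=0$.

Now let $\Lambda$ be unimodular of rank $2k$ and let $\Phi$ be the sum of $\theta_\Lambda^{(2)}$ and its Fricke transform. Then $\Phi$ is Fricke invariant, and $\delta\Phi=2\,\vartheta\otimes\vartheta$ with $\vartheta(\tau)=\theta_\Lambda(\tau)-N^{k/2}\theta_\Lambda(N\tau)\neq0$.
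\end{proof}

\subsection*{Small ranks}

Theorem \ref{thm:main} fails for $k=1$. For $N=283$ there are two complex conjugate newforms of weight $1$ and octahedral type \cite{Se}. The Fricke involution interchanges the lines that they span, so a non-zero combination of them lies in $\Cusp_1^+(283)$. Binary theta series span only Eisenstein series and forms of dihedral type.

For $k=2$ the values $Z_t(g,\psi,0)$ lie at the centre of the critical strip, where they can vanish. Our method says nothing in this case.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Ba} C.~Bachoc. Applications of coding theory to the construction of modular lattices. {\em J. Combin. Theory Ser. A}, 78:92--119, 1997.

\bibitem{BB} W.~L. Baily and A.~Borel. Compactification of arithmetic quotients of bounded symmetric domains. {\em Ann. of Math.}, 84:442--528, 1966.

\bibitem{Boe} S.~B\"ocherer. \"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen. {\em Math. Z.}, 183:21--46, 1983.

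\bibitem{BKS} S.~B\"ocherer, H.~Katsurada, and R.~Schulze-Pillot. On the basis problem for Siegel modular forms with level. In {\em Modular forms on Schiermonnikoog}, pages 13--28. Cambridge Univ. Press, 2008.

\bibitem{BN} S.~B\"ocherer and G.~Nebe. On theta series attached to maximal lattices and their adjoints. arXiv:0909.1184, 2009.

\bibitem{BY} J.~H. Bruinier and T.~Yang. Faltings heights of CM cycles and derivatives of $L$-functions. {\em Invent. Math.}, 177:631--681, 2009.

\bibitem{CG} C.~H. Clemens and P.~A. Griffiths. The intermediate Jacobian of the cubic threefold. {\em Ann. of Math.}, 95:281--356, 1972.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane. {\em Sphere packings, lattices and groups}. Springer, third edition, 1999.

\bibitem{D} P.~Deligne. La conjecture de Weil. I. {\em Publ. Math. IH\'ES}, 43:273--307, 1974.

\bibitem{E} M.~Eichler. The basis problem for modular forms and the traces of the Hecke operators. In {\em Modular functions of one variable I}, Lecture Notes in Math. 320, pages 75--151. Springer, 1973.

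\bibitem{I} A.~Ichino. On the Siegel--Weil formula for unitary groups. {\em Math. Z.}, 255:721--729, 2007.

\bibitem{JS} H.~Jacquet and J.~A. Shalika. On Euler products and the classification of automorphic representations I, II. {\em Amer. J. Math.}, 103:499--558 and 777--815, 1981.

\bibitem{Ku} S.~S. Kudla. Splitting metaplectic covers of dual reductive pairs. {\em Israel J. Math.}, 87:361--401, 1994.

\bibitem{Mi} T.~Miyake. {\em Modular forms}. Springer, 2006.

\bibitem{Mu} M.~K.-H. M\"uller. The basis problem for modular forms for the Weil representation. arXiv:2407.01205, 2024.

\bibitem{NT} G.~Nebe and M.~Teider. Hecke actions on certain strongly modular genera of lattices. arXiv:math/0503447, 2005.

\bibitem{Ni} V.~V. Nikulin. Integer symmetric bilinear forms and some of their geometric applications. {\em Math. USSR Izv.}, 14:103--167, 1980.

\bibitem{O} A.~P. Ogg. Automorphismes de courbes modulaires. {\em S\'eminaire Delange--Pisot--Poitou}, 16, expos\'e 7, 1974/75.

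\bibitem{Q1} H.-G. Quebbemann. Modular lattices in Euclidean spaces. {\em J. Number Theory}, 54:190--202, 1995.

\bibitem{Q2} H.-G. Quebbemann. Atkin--Lehner eigenforms and strongly modular lattices. {\em Enseign. Math.}, 43:55--65, 1997.

\bibitem{RS} E.~M. Rains and N.~J.~A. Sloane. The shadow theory of modular and unimodular lattices. {\em J. Number Theory}, 73:359--389, 1998.

\bibitem{S1} N.~R. Scheithauer. The Weil representation of $\mathrm{SL}_2(\Z)$ and some applications. {\em Int. Math. Res. Not.}, (8):1488--1545, 2009.

\bibitem{S2} N.~R. Scheithauer. Some constructions of modular forms for the Weil representation of $\mathrm{SL}_2(\Z)$. {\em Nagoya Math. J.}, 220:1--43, 2015.

\bibitem{Se} J.-P. Serre. Modular forms of weight one and Galois representations. In {\em Algebraic number fields}, pages 193--268. Academic Press, 1977.

\bibitem{Sh} F.~Shahidi. On certain $L$-functions. {\em Amer. J. Math.}, 103:297--355, 1981.

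\bibitem{V} J.~Voight. {\em Quaternion algebras}. Graduate Texts in Mathematics 288. Springer, 2021.

\bibitem{Wa} J.-L. Waldspurger. Engendrement par des s\'eries th\^eta de certains espaces de formes modulaires. {\em Invent. Math.}, 50:135--168, 1978/79.

\bibitem{We} A.~Weil. Sur la formule de Siegel dans la th\'eorie des groupes classiques. {\em Acta Math.}, 113:1--87, 1965.

\end{thebibliography}

\end{document}
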